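\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\V}{\mathcal V}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\bla}{\boldsymbol\lambda}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{On Convergence of $q$-Nekrasov Functions\\ and $q$-Isomonodromic Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the 5d Nekrasov functions of linear quivers with $q=t$, and their Fourier series, become entire in the instanton parameters after multiplication by explicit double $q$-Pochhammer symbols. This determines their domain of convergence. It also removes the convergence assumptions and all inequalities from Nagoya's construction of a fundamental solution of a $q$-difference Lax pair of rank $N$. The tau function is a Fredholm determinant and vanishes exactly where the Riemann problem has no solution. We derive bilinear equations in every rank, among them those conjectured by Jimbo, Nagoya and Sakai for $q$-Painlev\'e VI.
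\end{abstract}

\section{Introduction}

Gamayun, Iorgov and Lisovyy~\cite{GIL} found that the tau function of the sixth Painlev\'e equation is a Fourier series of Nekrasov functions. Such formulas for Fuchsian differential equations were then derived from the braiding of degenerate fields~\cite{ILT}. They were given an analytic meaning in~\cite{GL,CGL}, where the series appear as minor expansions of Fredholm determinants.

For $q$-difference equations, a series of this kind was proposed in~\cite{BS} for $q$-$\mathrm{P_{III_3}}$. Jimbo, Nagoya and Sakai~\cite{JNS} treated $q$-$\mathrm{P_{VI}}$ and conjectured eight bilinear equations for its tau functions. Nagoya~\cite{N} extended their construction to rank $N$ and $m+1$ times $t_i$. His main theorem \cite[Theorem~3.1]{N} says that Fourier series of 5d Nekrasov functions with $q=t$ solve a Lax pair. The theorem is conditional. The Nekrasov functions and their Fourier series are assumed to converge and to be holomorphic in prescribed annuli, and the parameters $\theta_i$, $t_i$ are restricted by inequalities.

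Convergence is known for the pure theory~\cite{BS}, for other ranges of the equivariant parameters~\cite{FM}, and in four dimensions~\cite{ABT,LF}. Gavrylenko~\cite{G} expressed the $q$-$\mathrm{P_{III_3}}$ tau function as a Fredholm determinant and computed its expansion. Recently Desiraju and Roffelsen~\cite{DR} constructed a Fredholm determinant for $q$-$\mathrm{P_{VI}}$ ($N=2$, $m=1$, $0<q<1$) whose zeros detect solvability of the Riemann problem. They leave its relation to the series of~\cite{JNS} open and list the bilinear equations as conjectural. Stoyan~\cite{St} derived bilinear equations for $q$-$\mathrm{P_{VI}}$ from blow-up relations which he proposed.

In this paper we treat all $N$, all $m$ and all complex $q$ with $0<|q|<1$. Let $a_j/q$ be the poles of the Lax matrix and $b_j/q$ the zeros of its determinant. We prove that the Nekrasov function and its Fourier series become entire after multiplication by
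\begin{equation}\label{D}
D=\prod_{1\le i<j\le m+1}(qa_j/a_i;q,q)_\infty\,(qb_j/b_i;q,q)_\infty ,
\end{equation}
and that no factor of $D$ can be omitted (Theorem~\ref{entire}). We deduce that Nagoya's theorem holds for all $\theta_i$ and $t_i$ away from the zeros of the tau function (Theorem~\ref{lax}). The only remaining hypothesis is nonresonance of the exponents, which is needed to write down the series. The zeros are exactly the points where the Riemann problem has no solution (Theorem~\ref{zeros}), and a generic Lax matrix of the given shape arises from the construction (Theorem~\ref{general}). Finally, we prove bilinear equations for all $N$ and $m$ (Theorem~\ref{bilinear}), and with them the conjecture of~\cite{JNS} (Corollary~\ref{jns}).

The starting point is to write the Nekrasov factor and the $q$-Barnes functions together as one product over holes and particles. The connection formula and the bilinear equations then both follow from the residue theorem. Several ideas are taken from earlier work. Free fermions were used for Nekrasov sums in~\cite{NO} and for isomonodromy in~\cite{GM}, and the derivation of bilinear equations from the fermionic Casimir operator is classical~\cite{JM}. The contour argument is a version of Watson's \cite[Chapter~4]{GR}. The determinant is of the type used in~\cite{GL,CGL,G,DR}, and the factorization of the connection matrix goes back to~\cite{Ma,ORS}. Factors like $D$ are known in topological string theory as contributions of parallel external legs~\cite{HKN}.

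Section~\ref{S2} contains the estimates and the connection formula. In Section~\ref{S3} we obtain the Fredholm determinant and the analytic continuation. Section~\ref{S4} deals with the Lax form and the bilinear equations.

\medskip\noindent
{\bf Notation.} We fix $0<|q|<1$ and a value of $\log q$, and set
\begin{gather*}
(u;q)_\infty=\prod_{j\ge0}(1-uq^j),\qquad (u;q,q)_\infty=\prod_{j,k\ge0}(1-uq^{j+k}),\\
\vartheta(u)=(u;q)_\infty(q/u;q)_\infty,\\
G_q(1+u)=\frac{(q^{1+u};q,q)_\infty}{(q;q,q)_\infty}(q;q)_\infty^{u}(1-q)^{-u(u-1)/2}.
\end{gather*}
For partitions $\lambda,\mu$ with conjugates $\lambda',\mu'$, the Nekrasov factor is
\[
N_{\lambda,\mu}(u)=\prod_{(i,j)\in\lambda}\big(1-q^{i+j-1-\mu_i-\lambda'_j}u\big)\prod_{(i,j)\in\mu}\big(1-q^{\lambda_i+\mu'_j-i-j+1}u\big).
\]
For $\xi\in\C^N$ we write $\bar\xi=\sum_k\xi^{(k)}$, $\Delta_\xi=\sum_k(\xi^{(k)})^2/2$ and $z^\xi=\diag(z^{\xi^{(k)}})$. We call $\xi$ \emph{nonresonant} if $q^{\xi^{(k)}-\xi^{(l)}}\notin q^\Z$ for $k\ne l$. We put $R=\{n\in\Z^N\mid\bar n=0\}$, and $e_k$ denotes a unit vector. The letter $K$ stands for constants that are locally uniform in the parameters.

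\section{Fermionic relations}\label{S2}

\subsection{$q$-conformal blocks}

Let $N\ge1$ and $m\ge0$. A \emph{chain} consists of vectors $\xi_0,\dots,\xi_{m+1}\in\C^N$ with $\xi_1,\dots,\xi_m$ nonresonant, vectors $v_0,\dots,v_m\in(\C^\times)^N$, and numbers $t_0,\dots,t_{m+1}\in\C^\times$. We set
\[
\zeta_p=t_{p+1}/t_p,\qquad a_p=q^{-\bar\xi_{p-1}}t_p,\qquad b_p=q^{-\bar\xi_p}t_p ,
\]
so that $\zeta_p=a_{p+1}/b_p$.

\begin{Definition}
The Nekrasov function is the power series in $\zeta_1,\dots,\zeta_m$
\[
Z(\xi)=\sum_{\bla_1,\dots,\bla_m}\prod_{p=1}^m\zeta_p^{|\bla_p|}\,
\frac{\prod_{p=1}^{m+1}\prod_{k,l}N_{\lambda_{p-1}^{(k)},\lambda_p^{(l)}}\big(q^{\xi_{p-1}^{(k)}-\xi_p^{(l)}}\big)}
{\prod_{p=1}^{m}\prod_{k,l}N_{\lambda_{p}^{(k)},\lambda_p^{(l)}}\big(q^{\xi_{p}^{(k)}-\xi_p^{(l)}}\big)},
\]
where the $\bla_p$ are $N$-tuples of partitions and $\bla_0$, $\bla_{m+1}$ are empty. Let $\mathcal C(\xi)$ be the fraction above with every $N_{\lambda,\mu}(u)$ replaced by $(qu;q,q)_\infty$. We put
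\begin{equation}\label{fourier}
\T=\sum_{n\in R^m}\prod_{p=1}^m v_p^{n_p}\zeta_p^{\Delta_{n_p}}\,\mathcal C(\xi+n)Z(\xi+n),
\end{equation}
where $n_0=n_{m+1}=0$ and $v^n=\prod_k(v^{(k)})^{n^{(k)}}$.
\end{Definition}

The parameters of~\cite{N} are $\theta_1,\dots,\theta_{m+1}\in\C$, $s_{p,k}\in\C^\times$, and vectors $\sigma_0=\theta_\infty$, $\sigma_1,\dots,\sigma_m$, $\sigma_{m+1}=\theta_0$ with $\bar\sigma_p=0$. They give the chain
\begin{equation}\label{dict}
\xi_p^{(k)}=\sigma_p^{(k)}+\theta_1+\dots+\theta_p,\qquad v_p^{(k)}=s_{p,k}\zeta_p^{\sigma_p^{(k)}},\qquad t_0=s_{0,k}=1 .
\end{equation}
Nagoya uses $G_q(1+u)$ in place of $(q^{1+u};q,q)_\infty$. The signed sums of the arguments $u$ and of their squares do not depend on $n$. Hence his tau function is
\begin{gather}
\tau=\gamma\prod_{p=1}^{m+1}t_p^{\Delta_{\sigma_{p-1}}-\Delta_{\sigma_p}-N(N-1)\theta_p^2/2}\;\T,\label{tau}\\
\gamma=(q;q,q)_\infty^{-N^2}(q;q)_\infty^{-N^2\sum\theta_p}(1-q)^{-N(\Delta_{\theta_\infty}+\Delta_{\theta_0})-N^2\sum\theta_p(\theta_p+1)/2}.\nonumber
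\end{gather}

The \emph{lattice} of $\xi$ consists of the points $x=q^{\xi^{(k)}+n}$, labelled by their colour $k$ and level $n=n(x)\in\Z$. The vacuum $V=V(\xi)$ is the set of points of negative level. A \emph{configuration} is a subset $X$ for which $X\triangle V$ is finite. It has a unique presentation
\[
X=\big\{q^{\xi^{(k)}+\nu^{(k)}+\lambda_i^{(k)}-i}\bigm| 1\le k\le N,\ i\ge1\big\},\qquad \nu=\nu(X)\in\Z^N .
\]
Its charge is $c(X)=\bar\nu$. We also set
\begin{gather*}
e(X)=\sum_{x\in X\triangle V}|n(x)|=\Delta_\nu-\bar\nu/2+|\bla|,\qquad W_p(X)=v_p^{\nu}\zeta_p^{e(X)},\\
\chi(X)=\prod_{x\in X\setminus V}x\Big/\prod_{x\in V\setminus X}x=q^{\xi\cdot\nu+e(X)}.
\end{gather*}
For configurations $X$, $Y$ in two lattices, define the convergent products
\[
H_X(u)=\prod_{x\notin X}\Big(1-\frac xu\Big),\quad P_Y(u)=\prod_{y\in Y}\Big(1-\frac uy\Big),\quad
\Pi(X,Y)=\prod_{x\notin X,\ y\in Y}\Big(1-\frac xy\Big).
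\]
The complement of $\{\lambda_i-i\}$ in $\Z$ is $\{j-1-\lambda'_j\}$. Therefore the well-known identity (see, e.g.,~\cite{AK})
\[
\prod_{i,j\ge1}\big(1-q^{i+j-1-\mu_i-\lambda'_j}u\big)=(qu;q,q)_\infty N_{\lambda,\mu}(u)
\]
gives
\begin{equation}\label{gas}
\T=\sum_{X_1,\dots,X_m}\ \prod_{p=1}^{m+1}\Pi(X_{p-1},X_p)\prod_{p=1}^m\frac{W_p(X_p)}{\Pi(X_p,X_p)} .
\end{equation}
Here $X_p$ runs over the configurations of charge $0$ in the lattice of $\xi_p$. The boundary configurations are $X_0=V_0$ and $X_{m+1}=V_{m+1}$, where $V_p=V(\xi_p)$.

\begin{Lemma}\label{est}
There is a function $\kappa(X)$, independent of $\xi$ and with $\kappa(V)=0$, such that for configurations of bounded charge, with $X$ in a nonresonant lattice,
\[
|\Pi(X,Y)/\Pi(X,X)|\le K^{\ell}|q|^{\kappa(X)-\kappa(Y)},\qquad \ell=1+e(X)+e(Y).
\]
The bound $|\Pi(V,Y)|\le K^\ell|q|^{-\kappa(Y)}$ holds for any two lattices.
\end{Lemma}

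\begin{proof}
Call the points of $X\triangle V$ excited. There are $O(\sqrt{1+e(X)})$ of them, because those of one colour have distinct levels. It follows that
\[
\sum_{x\notin X,\ y\in Y}|q|^{(n(x)-n(y))_+}=O(\ell).
\]
Indeed, pairs with no excited point contribute $O(1)$ and pairs with two contribute $O(\ell)$. An excited point of level $n$, paired with all unexcited partners, contributes $O(1+|n|)$. Next,
\[
\log|1-x/y|\le (n(y)-n(x))_+\log|q|^{-1}+K|q|^{(n(x)-n(y))_+},
\]
and for distinct points of a nonresonant lattice the opposite inequality holds with $-K$ in place of $K$. It remains to estimate $Q(X,Y)-Q(X,X)$, where
\begin{align*}
Q(X,Y)&=\sum_{x\notin X,\ y\in Y}(n(y)-n(x))_+\\
&=\sum_{j\in\Z}\#\{x\notin X\mid n(x)<j\}\cdot\#\{y\in Y\mid n(y)\ge j\}.
\end{align*}
Let $m_X(j)$ be the number of excited points of level $\ge j$ if $j>0$, and of level $<j$ if $j\le0$. Then $\sum_jm_X(j)=e(X)$. The $j$-th term of $Q(X,Y)$ is $(m_X+Nj-c(X))m_Y$ for $j>0$, and $m_X(m_Y+N|j|+c(Y))$ for $j\le0$. Since $m_Xm_Y-m_X^2\le(m_Y^2-m_X^2)/2$, we obtain $Q(X,Y)-Q(X,X)\le\kappa(Y)-\kappa(X)+O(\ell)$ with
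\[
\kappa(X)=\frac12\sum_jm_X(j)^2+N\sum_{j>0}j\,m_X(j).
\]
The last assertion uses only the upper bound and $Q(V,V)=0$.
\end{proof}

The powers $|q|^{\kappa}$ cancel along the chain. At most $K^{1+e}$ configurations of given charge have $e(X)=e$, and $\nu(X)=O(1+e(X))$. Hence \eqref{gas} converges absolutely for small $\zeta_1,\dots,\zeta_m$, locally uniformly in $\xi$ and $v$.

\subsection{Connection problem}

On the space with basis $|Y\rangle$, indexed by the configurations in a nonresonant lattice, we define
\[
\psi_y|Y\rangle=\frac{y^{c(Y)-1}}{P_{Y\setminus y}(y)}\,|Y\setminus y\rangle,\qquad
\psi_y^*|Y\rangle=y^{-c(Y)}P_Y(y)\,|Y\cup y\rangle .
\]
The first expression is read as zero if $y\notin Y$, and the second vanishes if $y\in Y$. These operators satisfy the canonical anticommutation relations. For instance, the coefficient in $\psi_x\psi_y|Y\rangle$ is $1/(x-y)$ times a symmetric function of $x$ and $y$. We regard $W_p$ and $\chi$ as diagonal operators.

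Consider two disjoint nonresonant lattices, with exponents $\xi$ and $\xi'$. Let $\mathsf V$ be the matrix $\langle X|\mathsf V|Y\rangle=\Pi(X,Y)/\Pi(X,X)$, and let $\V$ be its part with $c(X)=c(Y)$. From
\[
\Pi(X\cup x,Y)=\Pi(X,Y)/P_Y(x),\qquad \Pi(X,Y\cup y)=\Pi(X,Y)H_X(y),
\]
we obtain $\Pi(X\cup x,X\cup x)=\Pi(X,X)H_{X\cup x}(x)/P_X(x)$. With $E=H_XP_Y$ and $\varpi=\langle X|\mathsf V|Y\rangle$, this gives
\begin{equation}\label{elements}
\begin{aligned}
\langle X|\psi_x\mathsf V|Y\rangle&=\varpi\Res_{u=x}\frac{u^{c(X)}}{E(u)}\frac{du}u,&
\langle X|\psi^*_x\mathsf V|Y\rangle&=\varpi\, x^{1-c(X)}E(x),\\
\langle X|\mathsf V\psi_y|Y\rangle&=-\varpi\Res_{u=y}\frac{u^{c(Y)-1}}{E(u)}\frac{du}u,&
\langle X|\mathsf V\psi^*_y|Y\rangle&=\varpi\, y^{-c(Y)}E(y).
\end{aligned}
\end{equation}

Put $x_k=q^{\xi^{(k)}}$ and $y_l=q^{\xi'^{(l)}}$. On each lattice we introduce the row vector $\psi(z)$ with components
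\[
\psi_k(z)=\sum_{n\in\Z}g_{k,n}z^{-n}\psi_{q^nx_k},\qquad g_{k,n}=(-x_k)^{-Nn}q^{-Nn(n+1)/2}.
\]
Let $\mathcal O_z$ be the $N$-dimensional space of holomorphic functions on $\C^\times$ with $\phi(qu)=z^{-1}(-qu)^{-N}\phi(u)$. They satisfy $\phi(q^nx_k)=g_{k,n}z^{-n}\phi(x_k)$. The function
\[
\Theta_\xi(u)=H_V(u)P_V(u)=\prod_k\vartheta(x_k/u)
\]
lies in $\mathcal O_z$ for $z=q^{-\bar\xi}$. The basis of $\mathcal O_z$ with $\phi_j(x_k)=\delta_{jk}$ is
\[
\phi_j(u)=\frac{\vartheta\big(q^{-\bar\xi}x_j/(zu)\big)}{\vartheta(q^{-\bar\xi}/z)}\prod_{k\ne j}\frac{\vartheta(x_k/u)}{\vartheta(x_k/x_j)},
\]
and we set $M(z)_{lj}=\phi_j(y_l)$. The next proposition is \cite[Theorem~2.10]{N} in our normalization, together with a bound.

\begin{Proposition}\label{conn}
Suppose that $|q^{\bar\xi}|$ and $|q^{\bar\xi'}|$ lie strictly between $|q|^{1/2}$ and $|q|^{-1/2}$. Then, near the circle $|z|=|q|^{-1/2}$,
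\[
\psi(z)\V=\V\psi(z)M(z).
\]
For bounded charges, the Laurent series $\langle X|\psi_k(z)\V|Y\rangle$ and $\langle X|\V\psi_k(z)|Y\rangle$ have absolute sums at most $K^\ell|q|^{\kappa(X)-\kappa(Y)}$ there.
\end{Proposition}

\begin{proof}
We may assume $c(Y)=c(X)+1$. Remove from $\C^\times$ the $q^\Z$-translates of small discs around the points $x_k$, $y_l$. On the remaining set, for each lattice point $x$, the quotients $|1-x/u|/\max(1,|u|^{-1})$ and $|1-u/x|/\max(1,|u|)$ lie between $K^{-1-|n(x)|}$ and $K^{1+|n(x)|}$. Comparing $X$ and $Y$ with the vacua, we get
\[
\bigg|\frac{u^{c(X)}}{E(u)}\bigg|\le K^\ell\times\begin{cases}|\Theta_\xi(u)|^{-1},&|u|\le1,\\ |u\,\Theta_{\xi'}(u)|^{-1},&|u|\ge1.\end{cases}
\]
Let $\phi\in\mathcal O_z$. Under $u\mapsto qu$, the functions $\phi/\Theta_\xi$ and $\phi/(u\Theta_{\xi'})$ are multiplied by $q^{-\bar\xi}/z$ and $q^{-1-\bar\xi'}/z$. By assumption $|q^{-\bar\xi}|<|z|<|q^{-1-\bar\xi'}|$. Hence $\phi(u)u^{c(X)}/E(u)$ decays geometrically at both ends of $\C^\times$, and the residues of $\phi\,u^{c(X)}E^{-1}du/u$ sum to zero. For $\phi=\phi_j$ this is the stated identity, by \eqref{elements}. The bound follows by estimating each residue on the boundary of its disc and applying Lemma~\ref{est}.
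\end{proof}

For a chain whose exponents are all nonresonant, let $\V_p$ and $M_p$ be attached to the pair $(\xi_{p-1},\xi_p)$, and put
\[
C_p(z)=M_p(z/t_p)\diag(v_{p-1}).
\]
The explicit formula shows that $C_p(qz)=q^{-\xi_p}C_p(z)q^{\xi_{p-1}}$. It also shows that $C_p$ has at most simple poles, on $q^\Z a_p$, with residues of rank at most one. The inverse of $M$ is the interpolation matrix with $\xi$ and $\xi'$ exchanged, so $C_p^{-1}$ has the same property on $q^\Z b_p$. Comparing poles and multipliers, we find
\begin{equation}\label{detC}
\det C_p=\mathrm{const}\cdot\vartheta(b_p/z)/\vartheta(a_p/z),\qquad \mathrm{const}\neq0.
\end{equation}

\section{Analytic continuation}\label{S3}

\subsection{Riemann problem}

The points $q^na_p$, $q^nb_p$ are called \emph{inner} if $n\ge0$ and \emph{outer} if $n<0$. A chain is \emph{separated} if all $\xi_p$ are nonresonant and the $2m+2$ numbers $a_p$, $b_p$ are distinct modulo $q^\Z$. For such a chain we pose the following problem.

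\medskip\noindent
{\bf (R)} Find meromorphic $N\times N$ matrices $U_0,\dots,U_{m+1}$ on $\C^\times$ with $U_{p-1}=U_pC_p$, such that $U_0$ is holomorphic on $\mathbb P^1$ away from $0$ and the inner points, $U_0(\infty)=I$, and $U_{m+1}$ is holomorphic on $\C$ away from the outer points.

\begin{Lemma}\label{poles}
Problem {\rm(R)} has at most one solution, and it satisfies
\[
\det U_0=\prod_j\frac{(b_j/z;q)_\infty}{(a_j/z;q)_\infty}.
\]
The poles of $U_p$ are simple, have residues of rank at most one, and lie among the outer points of $q^\Z b_j$ $(j\le p)$ and the inner points of $q^\Z a_j$ $(j>p)$. The same holds for $U_p^{-1}$ with $a$ and $b$ exchanged.
\end{Lemma}

\begin{proof}
By \eqref{detC},
\[
\det U_0\prod_j\frac{(a_j/z;q)_\infty}{(b_j/z;q)_\infty}=\mathrm{const}\cdot\det U_{m+1}\prod_j\frac{(qz/b_j;q)_\infty}{(qz/a_j;q)_\infty}.
\]
One of the two sides is holomorphic at each point of $\mathbb P^1$, so both equal $1$. Thus $U_0$ is invertible away from the inner points and $U_{m+1}$ away from the outer ones. Uniqueness follows from Liouville's theorem. The poles are read off from $U_p=U_0(C_p\cdots C_1)^{-1}=U_{m+1}C_{m+1}\cdots C_{p+1}$.
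\end{proof}

Put $g=W_0\V_1W_1\cdots W_m\V_{m+1}$, so that $\T=\Pi(V_0,V_0)\langle V_0|g|V_{m+1}\rangle$. Let $c(Y)=c(X)+1$ with $c(X)\in\{-1,0\}$. We define the row vector $\Phi_p(z)$ by inserting $z^{-1}\psi(z/t_p)$ into $\langle X|g|Y\rangle$ immediately to the right of $\V_p$, or to the left of $W_0$ if $p=0$.

Now take $Y=V_{m+1}$ and $X=V(\xi_0-e_i)$. Then $\Phi_0=\varkappa_i\T e_i+O(z^{-1})$ with an explicit nonzero constant $\varkappa_i$. From now on, $U_p$ denotes the matrix whose $i$-th row is $\Phi_p/(\varkappa_i\T)$ for this choice.

We call a separated chain \emph{good} if it has the following three properties: $|q|^{1/2}<|q^{\bar\xi_p}|<|q|^{-1/2}$ for all $p$; consecutive lattices are disjoint; and $\zeta_1,\dots,\zeta_m$ are sufficiently small in terms of $\xi$ and $v$. Good chains form a nonempty open set. Since $\mathcal C(\xi)\ne0$, we may assume that $\T\neq0$ for a good chain and for all its subchains.

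\begin{Proposition}\label{good}
For a good chain the matrices $U_p$ solve {\rm(R)}. For general $X$, $Y$, the vector $\Phi_pU_p^{-1}$ is independent of $p$ and holomorphic on $\C^\times$. It is holomorphic at $0$ if $Y=V_{m+1}$, and it vanishes at $\infty$ if $X=V_0$.
\end{Proposition}

\begin{proof}
Let $\Gamma_p$ be the circle $|z|=|q|^{-1/2}|t_p|$. It separates the inner from the outer points of index $p$. We have
\[
\psi_k(z/t_{p-1})W_{p-1}=v_{p-1}^{(k)}W_{p-1}\psi_k(z/t_p).
\]
By Lemma~\ref{est} and Proposition~\ref{conn}, both $\Phi_{p-1}$ and $\Phi_p$ converge absolutely near $\Gamma_p$, and $\Phi_{p-1}=\Phi_pC_p$ there. As a Laurent series, $\Phi_p$ then converges between $\Gamma_{p+1}$ and $\Gamma_p$. The series $\Phi_0$ has finitely many positive powers, so it converges outside $\Gamma_1$. Likewise $\Phi_{m+1}$ converges inside $\Gamma_{m+1}$, away from $0$.

The connection relations continue all $\Phi_p$ meromorphically to $\C^\times$. In this process $\Phi_0$ acquires poles only at inner points and $\Phi_{m+1}$ only at outer points. If $Y$ is the vacuum, only modes of negative level occur in $\Phi_{m+1}$, so it is holomorphic at $0$. If $X$ is the vacuum, only modes of nonnegative level occur in $\Phi_0$, so it is $O(z^{-1})$. The assertions now follow from Lemma~\ref{poles}.
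\end{proof}

\subsection{Fredholm determinant}

Fix $1\le r\le m$ and cut the chain into a left half $(\xi_0,\dots,\xi_r)$ and a right half $(\xi_r,\dots,\xi_{m+1})$. Denote their series by $\T_L$ and $\T_R$. Let $F$ be the last matrix in the solution of (R) for the left half, and $G$ the first matrix for the right half. Define
\[
\sa(w,z)=\frac{I-F(w)^{-1}F(z)}{w-z},\qquad \sd(w,z)=\frac{G(w)^{-1}G(z)-I}{w-z}.
\]
Let $\Gamma$ be a smooth Jordan curve around $0$ with the singularities of $F^{\pm1}$ outside and those of $G^{\pm1}$ inside. The kernels act on row vectors by $(f\sa)(z)=\frac1{2\pi i}\oint_\Gamma f(w)\sa(w,z)\,dw$. Write $f=f_++f_-$, where $f_+$ is holomorphic inside $\Gamma$, and $f_-$ is holomorphic outside and vanishes at $\infty$. Cauchy's formula gives $f_+\sa=0$, $f_-\sd=0$, and
\begin{equation}\label{cauchy}
f_+-f_-\sa=(fF^{-1})_+F,\qquad f_--f_+\sd=(fG^{-1})_-G .
\end{equation}

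\begin{Proposition}\label{fred}
For a good chain,
\begin{equation}\label{det}
\T=\frac{\T_L\T_R}{\Pi(V_r,V_r)}\,\det(1-\sa\sd).
\end{equation}
\end{Proposition}

\begin{proof}
Take for $\Gamma$ a circle between $\Gamma_{r+1}$ and $\Gamma_r$, and put
\[
\langle L|=\langle V_0|W_0\V_1\cdots\V_r,\qquad |R\rangle=W_r\V_{r+1}\cdots\V_{m+1}|V_{m+1}\rangle .
\]
Rescale the modes $\psi$, and inversely $\psi^*$, so that they are the Laurent coefficients of $z^{-1}\psi(z/t_r)$. We use the index $\mathfrak p$ for points of level $\ge0$, which give the negative powers of $z$, and $\mathfrak h$ for the other points.

Apply Proposition~\ref{good} to the two halves. For $f=z^{-1}\langle X|\psi(z/t_r)|R\rangle$ it gives $(fG^{-1})_-=0$. For $f=z^{-1}\langle L|\psi(z/t_r)|Y\rangle$ it gives $(fF^{-1})_+=0$. By \eqref{cauchy}, this means
\[
\psi_{\mathfrak p}|R\rangle=\sum_{\mathfrak h}\sd_{\mathfrak{hp}}\psi_{\mathfrak h}|R\rangle,\qquad
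\langle L|\psi_{\mathfrak h}=\sum_{\mathfrak p}\sa_{\mathfrak{ph}}\langle L|\psi_{\mathfrak p}.
\]
These sums are finite on each basis vector. By induction on the number of excited points, the relations determine the two vectors of charge $0$ from their vacuum components. Hence
\begin{align*}
|R\rangle&=\langle V_r|R\rangle\,\exp\Big(\sum\sd_{\mathfrak{hp}}\psi^*_{\mathfrak p}\psi_{\mathfrak h}\Big)|V_r\rangle,\\
\langle L|&=\langle L|V_r\rangle\,\langle V_r|\exp\Big(-\sum\sa_{\mathfrak{ph}}\psi^*_{\mathfrak h}\psi_{\mathfrak p}\Big).
\end{align*}
Their pairing is $\langle L|V_r\rangle\langle V_r|R\rangle\sum_{I,J}(-1)^{|I|}\det\sa_{IJ}\det\sd_{JI}$. The kernels are analytic, so the sum equals $\det(1-\sa\sd)$ by the Cauchy--Binet formula.
\end{proof}

We need the following classical consequence of Hartogs' lemma.

\begin{Lemma}\label{hartogs}
Let $\Omega$ be a connected complex manifold and let $f=\sum c_n(w)\zeta^n$ be holomorphic on $\Omega\times\{|\zeta|<\epsilon\}$. If $f(w,\cdot)$ is entire for all $w$ in a nonempty open set, then $f$ extends holomorphically to $\Omega\times\C$.
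\end{Lemma}

\begin{proof}
The plurisubharmonic functions $n^{-1}\log|c_n|$ are locally uniformly bounded above. The upper regularization of their upper limit is plurisubharmonic or identically $-\infty$. It equals $-\infty$ on an open set, and hence everywhere. By Hartogs' lemma, $n^{-1}\log|c_n|\to-\infty$ locally uniformly (see~\cite{Ho} for these facts).
\end{proof}

\begin{Theorem}\label{entire}
Let $D$ be given by \eqref{D}, and let $\xi_1,\dots,\xi_m$ be nonresonant.
\begin{enumerate}
\item[$1.$] The functions $\hT=D\T$ and $DZ$ extend holomorphically to all $(\zeta_1,\dots,\zeta_m)\in\C^m$, jointly with $\xi$ and $v$. After multiplication by $D$, the Fourier series \eqref{fourier} converges absolutely and locally uniformly everywhere.
\item[$2.$] The power series $Z$ and $\T$ converge in the domain
\begin{equation}\label{domain}
|a_j/a_i|<|q|^{-1},\qquad |b_j/b_i|<|q|^{-1},\qquad i<j .
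\end{equation}
\item[$3.$] Neither $\hT$ nor $DZ$ vanishes identically on a component of $\{D=0\}$. Thus for generic $\xi$, $v$ the poles are exactly those of $1/D$, and \eqref{domain} is the exact domain of convergence.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $r$. Fix also $\xi$, $v$, $t_r$ and the $\zeta_j$ with $j\ne r$, in such a way that both halves are good and
\[
a_{j'}/a_j\notin q^\Z\, b_{k'}/b_k,\qquad j,k\le r<j',k'.
\]
These conditions define a nonempty open set. We first show that $\hT$ is entire in $\zeta_r$ for such parameters.

When $\zeta_r$ varies, $F$, $\T_L$ and $\T_R$ do not change, and $G$ changes only by a rescaling of $z$. Call the outer points of index $\le r$ \emph{left} points, and the inner points of index $>r$ \emph{right} points. By Lemma~\ref{poles}, $\sa(w,z)$ has poles only when $w$ is a left $a$-point or $z$ is a left $b$-point. Similarly, $\sd(w,z)$ has poles only when $w$ is a right $b$-point or $z$ is a right $a$-point. Therefore $\det(1-\sa\sd)$ is the Fredholm determinant on $\Gamma_a$ of the kernel
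\[
\frac1{2\pi i}\oint_{\Gamma_b}\sa(w,u)\,\sd(u,z)\,du .
\]
Here $\Gamma_a$ is any smooth Jordan curve with $0$ and the right $a$-points inside and the left $a$-points outside, and $\Gamma_b$ is the same for the $b$-points. By Cauchy's theorem, the terms of the Fredholm series do not depend on these choices. So the determinant is single-valued and holomorphic in $\zeta_r\in\C^\times$, except where a left point meets a right point of the same kind.

A meeting $q^{-i-1}b_j=q^{i'}b_{j'}$ is a zero of the factor $1-q^{i+i'+1}b_{j'}/b_j$ of $D$, and similarly for $a$. By our choice, the two kinds of meetings do not occur for the same $\zeta_r$. Suppose that $n$ left points $\beta_1,\dots,\beta_n$ meet right $b$-points at $\zeta_r=\zeta^\circ$. Then $D$ has a zero of order $n$ there. Take $\Gamma_a$ to avoid these points, and move $\Gamma_b$ across them. The new integral is holomorphic at $\zeta^\circ$, and the kernel acquires the terms
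\[
\frac{F(w)^{-1}\Res_{u=\beta_i}F(u)}{w-\beta_i}\;\sd(\beta_i,z),\qquad i=1,\dots,n .
\]
Each term is an operator of rank at most one, with at most a simple pole at $\zeta^\circ$. A determinant is affine in a perturbation of rank one, so our determinant has a pole of order at most $n$. Meetings of $a$-points are treated in the same way, using $\det(1-\sd\sa)$. By \eqref{det}, $\hT$ is entire in $\zeta_r$.

We now use induction on $r$. Suppose that $\hT$ is holomorphic for $\zeta_1,\dots,\zeta_{r-1}\in\C$ and for $\zeta_r,\dots,\zeta_m$ small, locally uniformly in the other variables. The space of $(\xi,v,\zeta_1,\dots,\zeta_{r-1})$ is connected, and the open set above contains points with $\zeta_j$ arbitrarily small. Apply Lemma~\ref{hartogs} in the variable $\zeta_r$, over the product of a large relatively compact domain in this space with a small polydisc in $\zeta_{r+1},\dots,\zeta_m$. This gives the same statement with $\zeta_r\in\C$, so $\hT$ is holomorphic everywhere.

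The Fourier series is the Laurent expansion of $\hT$ in $v$, which proves its convergence. Its constant term $\mathcal C\cdot DZ$ is holomorphic. The Taylor coefficients of $DZ$ in $\zeta$ are holomorphic in $\xi$, so the maximum principle allows us to divide by $\mathcal C$. This proves~1. Part~2 follows because \eqref{domain} is a complete Reinhardt domain in $\zeta$ on which $D\ne0$.

For part 3 it suffices to treat $DZ$, since $\mathcal C\cdot DZ$ is a Laurent coefficient of $\hT$. Specialize $\xi_p^{(k)}=\xi_0^{(k)}$ for all $p$ and all $k\ge2$. As $N_{\lambda,\mu}(1)=0$ for $\lambda\ne\mu$, the partitions of colour $k\ge2$ are then empty. The factors with mixed colours cancel, and $Z$ reduces to the case $N=1$ with the same ratios of the $a_j$ and $b_j$.

Let $N=1$. Then $F$ and $G$ are the products displayed in the proof of Lemma~\ref{poles}. Write $\log F=\sum f_kz^k$ and $\log G=\sum g_kz^{-k}$. By \eqref{cauchy}, $1-\sd\sa$ is the multiplicative commutator of the Toeplitz operators with symbols $G^{-1}$ and $F^{-1}$. The strong Szeg\H o theorem~\cite{BSi} evaluates its determinant as $\exp(-\sum_{k\ge1}kf_kg_k)$. Induction on $m$ then gives the known formula
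\[
DZ=\prod_{i<j}(qa_j/b_i;q,q)_\infty(qb_j/a_i;q,q)_\infty\qquad(N=1).
\]
The right side is nonzero at a generic point of each component of $\{D=0\}$.
\end{proof}

\section{CFT construction}\label{S4}

\subsection{Lax form}

In this subsection all of $\xi_0,\dots,\xi_{m+1}$ are nonresonant. For the parameters \eqref{dict} we set
\[
\Psi_p(z,t)=U_p(z)\,t_p^{\sigma_p}z^{-\xi_p}\prod_{j\le p}t_j^{\theta_j},\qquad p=0,\dots,m+1 .
\]
The proof below shows that $\Psi_p$ is the matrix $Y^{(p,p+1)}$ of~\cite{N}, up to diagonal factors independent of $z$. We write $T_{q,t_i}$ for the shift $t_i\mapsto qt_i$ with $s$ fixed.

\begin{Theorem}\label{lax}\quad
\begin{enumerate}
\item[$1.$] The matrix
\begin{equation}\label{num}
\hT\,U_p(z)\prod_{j\le p}(qz/b_j;q)_\infty\prod_{j>p}(a_j/z;q)_\infty
\end{equation}
extends holomorphically to all chains and all $z\in\C^\times$. It is also holomorphic at $z=\infty$ if $p=0$, and at $z=0$ if $p=m+1$. The series defining $\T U_p$, with terms grouped by degree, converges whenever \eqref{domain} holds and $\max_{j>p}|a_j|<|z|<\min_{j\le p}|b_j/q|$.
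\item[$2.$] Let $\theta_i\in\C$ and $t_i,s_{p,k}\in\C^\times$ be arbitrary, with $\hT\ne0$. Then each $\Psi_p$ is a fundamental solution of $\Psi(qz,t)=A(z,t)\Psi(z,t)$, where
\begin{gather*}
A=\frac{q^{-\theta_\infty}z^{m+1}+\sum_{k=0}^mA_k(t)z^k}{\prod_j(z-a_j/q)},\qquad
\det A=\prod_j\frac{z-b_j/q}{z-a_j/q},\\
A(0,t)=U_{m+1}(0)\,q^{-\xi_{m+1}}\,U_{m+1}(0)^{-1}.
\end{gather*}
If also $T_{q,t_i}\hT\ne0$, then $T_{q,t_i}\Psi_p=B_i\Psi_p$ for all $p$, where
\[
B_i=\frac{zI+B_{i,0}(t)}{z-b_i},\qquad \det B_i=\frac{z-a_i}{z-b_i}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
We first identify $\Phi_p$ with a degenerate block. Let $c(X)=-1$ and $Y=X\cup y$, where $y$ has colour $j$ and level $n$ in the lattice of $\xi=\xi_p$. Comparison with the vacuum gives $H_X(u)P_X(u)=(-u)^{c(X)}\chi(X)^{-1}\Theta_\xi(u)$. Divide by $1-y/u$ and let $u\to y$. The quasi-periodicity of $\Theta_\xi$ yields
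\[
g_{j,n}\langle X|\psi_y|Y\rangle=c_j\,\chi(X)\,q^{-n\bar\xi}H_Y(y),
\]
where $c_j\ne0$ depends only on $j$ and $\xi$. On the other hand, for any $Y$ of charge $0$, the function $\Pi(X,q^\epsilon Y)$ vanishes at $\epsilon=0$ to order $|Y\setminus X|\ge1$. Its derivative there is $\Pi(X,X)H_Y(y)\log q$ if $Y=X\cup y$, and zero otherwise.

Consider the longer chain with exponents
\[
\xi_0-e_i,\ \xi_1-e_N,\ \dots,\ \xi_p-e_N,\ \xi_p+\epsilon,\ \dots,\ \xi_{m+1}+\epsilon ,
\]
where $\epsilon$ is added to every component, and let $\T'$ be its series. Since $n=e(Y)-e(X)$, the entry $(\T U_p)_{ij}$ is the part of $\partial_\epsilon\T'|_{\epsilon=0}$ with $\nu(Y)-\nu(X)=e_j$ on the doubled lattice. This holds up to a nowhere vanishing holomorphic factor and a rescaling of $v$. The instanton parameters on the doubled lattice are $qz/b_p$ and $a_{p+1}/z$. This limit is the definition of the degenerate blocks in~\cite{N}.

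At $\epsilon=0$ the longer chain has the old pairs $(a_j,b_j)$ and one new pair $(qz,z)$. The part in question is extracted by a Cauchy integral in the variables $v$. By Theorem~\ref{entire}, $\hT U_p$ is therefore meromorphic for all chains and all $z$, with poles only on the hypersurfaces $z=q^na_j$ and $z=q^nb_j$. Each of these is irreducible and meets the set of good chains. There the order of the pole is bounded by Lemma~\ref{poles} and Proposition~\ref{good}. This proves that \eqref{num} is holomorphic. The behaviour at $0$ and $\infty$ persists by analytic continuation of the Laurent coefficients. Convergence follows as in Theorem~\ref{entire}(2), from the Taylor expansion in the instanton parameters of the longer chain.

For part 2, suppose first that the chain and its shifts are good. By \eqref{dict},
\[
\Psi_p^{-1}\Psi_{p-1}=(z/t_p)^{\xi_p}M_p(z/t_p)(z/t_p)^{-\xi_{p-1}}\diag(s_{p-1,k}),
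\]
which is invariant under all $q$-shifts of $z$ and $t$. So the matrices $A=\Psi_p(qz)\Psi_p(z)^{-1}$ and $B_i=T_{q,t_i}(\Psi_p)\Psi_p^{-1}$ do not depend on $p$. We evaluate them with $p=m+1$ at $0$ and at the inner points, and with $p=0$ elsewhere. By Lemma~\ref{poles}, the only singularities of $A$ on $\mathbb P^1$ are simple poles at $a_j/q$, and the only singularity of $B_i$ is a simple pole at $b_i$. Their values at $0$ and $\infty$ and their determinants follow from the same lemma.

The coefficients $A_k$ and $B_{i,0}$ are polynomials in $a_j$, $b_j$, $q^{-\theta_\infty}$ and finitely many coefficients of the expansions of $U_0$ and $T_{q,t_i}U_0$ at $\infty$. So they are holomorphic under the stated conditions, and all identities extend by part~1. The formulas for $\det U_p$ extend as well and show that $\Psi_p$ is invertible.
\end{proof}

The inequalities in \cite[Theorem~3.1]{N} say, in particular, that $|a_{j+1}|<|b_{j+1}|<|a_j|<|b_j|$. They imply \eqref{domain}, and under them our annuli are those in which holomorphy is assumed there.

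\begin{Theorem}\label{zeros}
Let $N\ge2$ and $m\ge1$, and let the chain be separated. Formula \eqref{det} holds whenever $\T_L\T_R\ne0$. Problem {\rm(R)} has a solution if and only if $\T\ne0$.
\end{Theorem}

\begin{proof}
For separated chains $D\ne0$. If $\T\ne0$, the matrices $U_p$ solve (R) by Theorem~\ref{lax}(1) and analytic continuation. In particular, both sides of \eqref{det} are holomorphic on the connected set of separated chains with $\T_L\T_R\ne0$, so they agree there.

Suppose that (R) is solvable at a zero of $\T$. Let $\Gamma$ be a smooth Jordan curve separating all inner points from all outer points. Then (R) asks for a canonical Wiener--Hopf factorization of $C_{m+1}\cdots C_1$ on $\Gamma$, and the existence of such a factorization is an open condition~\cite{CG}. Hence (R) is solvable on a nonempty open part of an irreducible component $\mathcal H$ of $\{\hT=0\}$.

Assume that for some $r$ the product $\T_L\T_R$ does not vanish identically on $\mathcal H$. Then there is a chain for which (R) is solvable, $\T_L\T_R\ne0$ and $\det(1-\sd\sa)=0$. Choose $f_+\ne0$ with $f_+=f_+\sd\sa$, and put $f=f_++f_+\sd$. By \eqref{cauchy}, $fG^{-1}$ is holomorphic inside $\Gamma$, while $fF^{-1}$ is holomorphic outside and vanishes at $\infty$. By the connection relations, $GU_r^{-1}$ is the quotient of the last matrices of the right half and of the whole chain, so it is holomorphic inside $\Gamma$. Similarly $FU_r^{-1}$ is holomorphic outside, including $\infty$. Thus $fU_r^{-1}$ is entire and vanishes at $\infty$. This forces $f=0$, a contradiction.

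So, for every $r$, $\mathcal H$ is a component of $\{\hT_L\hT_R=0\}$, and this set is invariant under scaling of $\zeta_r$. Hence $\mathcal H$ is invariant under scaling of every $\zeta_r$, and all Taylor coefficients of $\T$ in $\zeta$ vanish on it. The constant term is $\mathcal C(\xi)$. Therefore $\mathcal H$ is a hyperplane on which one quantity $q^{\xi_{p-1}^{(k)}-\xi_p^{(l)}}$ is a negative power of $q$, and $v$ is unrestricted on $\mathcal H$. It follows that $\mathcal C(\xi+n)=0$ on $\mathcal H$ for all $n\in R^m$. But since $N\ge2$ and $m\ge1$, a suitable $n$ makes that power nonnegative, and then $\mathcal C(\xi+n)\ne0$ at a generic point of $\mathcal H$. This is again a contradiction.
\end{proof}

We next show that the series describe the general system. Let $\mathcal M$ be the family of matrices
\[
A(z)=q^{-\theta_\infty}\bigg(I+\sum_{j=1}^{m+1}\frac{u_j\rho_j}{z-a_j/q}\bigg),\qquad \det A=\prod_j\frac{z-b_j/q}{z-a_j/q},
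\]
with column vectors $u_j$ and row vectors $\rho_j$. Here $\theta_\infty$ is nonresonant with $\bar\theta_\infty=0$, and $a_j,b_j\in\C^\times$ are distinct modulo $q^\Z$. All of these data vary.

\begin{Theorem}\label{general}
Let $N\ge2$ and $m\ge1$. Every $A$ in an open dense subset of $\mathcal M$ is conjugate, by a constant diagonal matrix, to a matrix $A$ of Theorem~{\rm\ref{lax}}.
\end{Theorem}

\begin{proof}
Let $w_l$ span the kernel of $A(b_l/q)$, and put $S_{jl}=q\rho_jw_l/(b_l-a_j)$. Then $w_l=-\sum_ju_jS_{jl}$. So the columns of $S$ are nonzero eigenvectors of $\diag(a_j/q)-(\rho_ju_k)$ for the distinct eigenvalues $b_l/q$. Hence $S$ is invertible and the $u_j$ are determined by $\rho$ and $w$. Conversely, any $\rho$, $w$ with $\det S\ne0$ give an element of $\mathcal M$. Thus $\mathcal M$ is parametrized by a connected manifold.

Remove the hypersurface on which the eigenvalues of $A(0)$ are resonant. Birkhoff's solutions~\cite{B} are $U_0z^{-\xi_0}$ and $U_{m+1}z^{-\xi_{m+1}}$, with $U_0$ and $U_{m+1}$ as in (R). The matrix $C=U_{m+1}^{-1}U_0$ has simple poles with residues of rank one on $q^\Z a_j$, and $C^{-1}$ has such poles on $q^\Z b_j$.

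Define a vector bundle $\mathcal E_p$ on $\C^\times/q^\Z$ as follows. Its local sections are the meromorphic rows $f$ with $f(qz)=f(z)q^{\xi_0}$ such that $fC^{-1}$ is holomorphic over $a_j$, $b_j$ for $j\le p$, and $f$ is holomorphic elsewhere. Passing from $\mathcal E_{p-1}$ to $\mathcal E_p$ allows one pole and imposes one zero, so every $\mathcal E_p$ has degree $0$.

Consider the condition that, for every $p$, the bundle $\mathcal E_{p-1}\oplus\mathcal E_p$ is a sum of $2N$ pairwise nonisomorphic line bundles of degree $0$. In a holomorphic family, semistability fails on an analytic subset~\cite{NS}. The Jordan--H\"older factors of a semistable bundle vary holomorphically, and the bundle splits when they are distinct~\cite{At}. So the condition fails only on an analytic subset. It holds for the matrices coming from good chains, and hence on an open dense set.

Under this condition, the splittings give $C=C'_{m+1}\cdots C'_1$ with $C_p'(qz)=q^{-\xi_p}C'_p(z)q^{\xi_{p-1}}$. The only poles of $C'_p$ are simple poles on $q^\Z a_p$, with residues of rank one. We may choose the exponents so that $q^{\bar\xi_{p-1}-\bar\xi_p}=b_p/a_p$. The $(l,j)$ entry of $C'_p$ is then a constant multiple of
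\[
\vartheta\big(q^{\xi_{p-1}^{(j)}-\xi_p^{(l)}}a_p/z\big)\big/\vartheta(a_p/z),
\]
and this function has a nonzero residue at $a_p$. The rank condition forces $C'_p$ to equal $M_p(z/t_p)$ up to constant diagonal factors on both sides. These factors are invertible because $C_p'$ is, and they define $v_1,\dots,v_m$. Problem (R) is solvable for the resulting chain, so $\T\ne0$ by Theorem~\ref{zeros}. Uniqueness in Lemma~\ref{poles} finishes the proof.
\end{proof}

\subsection{Bilinear equations}

Let $\alpha,\beta\in\Z^{m+1}$, and let $X$, $Y$ be configurations in the lattices of $\xi_0$, $\xi_{m+1}$. We define
\[
\T^{\alpha,\beta}(X,Y)=\sum\prod_{p=1}^{m+1}\chi(X_{p-1})^{\alpha_p}\Pi(X_{p-1},X_p)\chi(X_p)^{-\beta_p}\prod_{p=1}^m\frac{W_p(X_p)}{\Pi(X_p,X_p)},
\]
where the sum is over configurations with $X_0=X$, $X_{m+1}=Y$ and $c(X_p)-c(X_{p-1})=\alpha_p-\beta_p$. If $X=V(\xi_0+\mu)$ and $Y=V(\xi_{m+1}+\nu)$, this is a monomial times a series $\T$ in which the exponents are shifted by integers and $a_p$, $b_p$ are replaced by $q^{\alpha_p}a_p$, $q^{\beta_p}b_p$.

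\begin{Theorem}\label{bilinear}
Let all $\xi_p$ be nonresonant, and suppose that $\alpha'_p-\alpha_p\le1$ and $\beta_p-\beta'_p\le1$ for all $p$. Put $d_p=c(X)-c(X')+\sum_{j\le p}(\alpha_j-\beta_j-\alpha'_j+\beta'_j)$. Then
\begin{align*}
&\sum_{x\in X'\setminus X}\varrho_x\,\T^{\alpha,\beta}(X\cup x,Y)\,\T^{\alpha',\beta'}(X'\setminus x,Y')\\
&\qquad-\sum_{y\in Y\setminus Y'}\varrho'_y\,\T^{\alpha,\beta}(X,Y\setminus y)\,\T^{\alpha',\beta'}(X',Y'\cup y)\\
&=\sum_{p:\ \beta_p=\beta'_p+1}(-1)^{d_p}\,\T^{\alpha,\beta-e_p}(X,Y)\,\T^{\alpha',\beta'+e_p}(X',Y')\\
&\qquad-\sum_{p:\ \alpha'_p=\alpha_p+1}(-1)^{d_{p-1}}\,\T^{\alpha+e_p,\beta}(X,Y)\,\T^{\alpha'-e_p,\beta'}(X',Y'),
\end{align*}
where
\[
\varrho_x=\frac{\prod_{u\in X\setminus X'}(x-u)}{\prod_{u\in X'\setminus X,\,u\ne x}(x-u)},\qquad
\varrho'_y=\frac{\prod_{u\in Y'\setminus Y}(y^{-1}-u^{-1})}{\prod_{u\in Y\setminus Y',\,u\ne y}(y^{-1}-u^{-1})}.
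\]
\end{Theorem}

\begin{proof}
We work with power series in $\zeta$, so all sums are finite in each degree. By continuity we may assume that consecutive lattices are disjoint. Consider a single vertex, so that for the moment $\alpha,\beta,\alpha',\beta'$ are integers and $X,X',Y,Y'$ are the adjacent configurations. Let $\V^{\alpha,\beta}$ be the part of $\chi^\alpha\mathsf V\chi^{-\beta}$ with $c(Y)-c(X)=\alpha-\beta$, and put $\mathsf S=\sum_x\psi_x\otimes\psi_x^*$.

We compute the matrix element of $[\mathsf S,\V^{\alpha,\beta}\otimes\V^{\alpha',\beta'}]$ between $\langle X|\otimes\langle X'|$ and $|Y\rangle\otimes|Y'\rangle$. It vanishes unless $c(Y)-c(X)=\alpha-\beta+1$ and $c(Y')-c(X')=\alpha'-\beta'-1$. In that case, by \eqref{elements} and $\psi_x\chi=x\chi\psi_x$, it equals
\[
\langle X|\chi^\alpha\mathsf V\chi^{-\beta}|Y\rangle\,\langle X'|\chi^{\alpha'}\mathsf V\chi^{-\beta'}|Y'\rangle
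\]
times the sum of the residues in $\C^\times$ of the rational form
\[
\eta=u^{\alpha-\alpha'+c(X)-c(X')+1}\,\frac{H_{X'}(u)P_{Y'}(u)}{H_X(u)P_Y(u)}\,\frac{du}u .
\]
Its leading terms at $0$ and at $\infty$ are, respectively,
\[
(-1)^{c(X)-c(X')}\frac{\chi(X)}{\chi(X')}\,u^{\alpha-\alpha'+1}\frac{du}u,\qquad
(-1)^{c(Y)-c(Y')}\frac{\chi(Y)}{\chi(Y')}\,u^{\beta-\beta'-1}\frac{du}u .
\]
By the hypothesis, the poles there are at most simple. The residue theorem shows that the commutator has the same matrix element as
\begin{gather*}
\delta_{\beta,\beta'+1}(-1)^{c(Y)-c(Y')}\,\V^{\alpha,\beta-1}\otimes\V^{\alpha',\beta'+1}\\
\qquad{}-\delta_{\alpha',\alpha+1}(-1)^{c(X)-c(X')}\,\V^{\alpha+1,\beta}\otimes\V^{\alpha'-1,\beta'}.
\end{gather*}

Return to the whole chain. We have
\[
\T^{\alpha,\beta}(X,Y)=\Pi(X,X)\langle X|\V_1^{\alpha_1,\beta_1}W_1\cdots W_m\V_{m+1}^{\alpha_{m+1},\beta_{m+1}}|Y\rangle,
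\]
and $\mathsf S$ commutes with $W_p\otimes W_p$. Moving $\mathsf S$ through the tensor product of two such chains produces the right side of the theorem. The action of $\mathsf S$ on the boundary vectors produces the left side, with coefficients
\[
x^{c(X)-c(X')+1}\frac{H_{X'}(x)}{H_{X\cup x}(x)}=\varrho_x,\qquad
y^{c(Y)-c(Y')-1}\frac{P_{Y'}(y)}{P_{Y\setminus y}(y)}=\varrho'_y .\qedhere
\]
\end{proof}

Now let $N=2$ and $m=1$. The tau function of~\cite{JNS} is \eqref{tau} with $t_1=1$, $t_2=t$, $\theta_2=\theta_t$, $(s_{1,1},s_{1,2})=(s,1)$, and exponents $\pm\theta_\infty$, $\pm\sigma$, $\pm\theta_0$. The functions $\tau_1,\dots,\tau_8$ are obtained from it by the following shifts:
\begin{align*}
\tau_1,\tau_2&\colon\ \theta_\infty\pm\tfrac12,&
\tau_3,\tau_4&\colon\ \theta_0\pm\tfrac12,\ \sigma\pm\tfrac12,\\
\tau_5,\tau_6&\colon\ \theta_1\mp\tfrac12,&
\tau_7,\tau_8&\colon\ \theta_t\mp\tfrac12,\ \sigma\pm\tfrac12 .
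\end{align*}
We write $\overline f(t)=f(qt)$ and $\underline f(t)=f(t/q)$. The next statement is the conjecture \cite[equations (3.16)--(3.23)]{JNS}, reproduced in \cite[Section~2]{MN}.

\begin{Corollary}\label{jns}
If $q^{2\sigma}\notin q^\Z$, then for all $\theta$ and $s$, as meromorphic functions of $\log t$,
\begin{gather*}
\tau_1\tau_2-q^{-2\theta_1}t\,\tau_3\tau_4=(1-q^{-2\theta_1}t)\,\tau_5\tau_6,\\
\tau_1\tau_2-t\,\tau_3\tau_4=(1-q^{-2\theta_t}t)\,\underline{\tau_5}\,\overline{\tau_6},\\
\tau_3\tau_4-\tau_1\tau_2=(1-q^{-2\theta_1}t)\,q^{2\theta_t}\underline{\tau_7}\,\overline{\tau_8},\\
q^{2\theta_t}\tau_3\tau_4-\tau_1\tau_2=(1-q^{-2\theta_t}t)\,q^{2\theta_t}\tau_7\tau_8,\\
\underline{\tau_5}\tau_6+q^{-\theta_1-\theta_\infty+\theta_t-1/2}t\,\underline{\tau_7}\tau_8=\underline{\tau_1}\tau_2,\\
\underline{\tau_5}\tau_6+q^{-\theta_1+\theta_\infty+\theta_t-1/2}t\,\underline{\tau_7}\tau_8=\tau_1\underline{\tau_2},\\
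\underline{\tau_5}\tau_6+q^{\theta_0+2\theta_t}\underline{\tau_7}\tau_8=q^{\theta_t}\underline{\tau_3}\tau_4,\qquad
\underline{\tau_5}\tau_6+q^{-\theta_0+2\theta_t}\underline{\tau_7}\tau_8=q^{\theta_t}\tau_3\underline{\tau_4}.
\end{gather*}
\end{Corollary}

\begin{proof}
By Theorem~\ref{entire} we may assume that the $\theta$'s are generic and $t$ is small. Take the chain with
\[
\xi_0^\pm=\pm\theta_\infty-\theta_1-\tfrac12,\qquad \xi_1^\pm=\pm\sigma,\qquad \xi_2^\pm=\pm\theta_0+\theta_t,
\]
$\zeta_1=t$ and $v_1=(st^{\sigma+1/2},t^{-\sigma+1/2})$. Put $x_\pm=q^{\xi_0^\pm}$ and $y_\pm=q^{\xi_2^\pm}$. For $X=V(\xi_0+\mu)$ and $Y=V(\xi_2+\nu)$ we can write
\[
\T^{\alpha,\beta}(X,Y)=\chi(X)^{\alpha_1}\chi(Y)^{-\beta_2}[\mu|c|\nu]_k,\qquad c=\bar\mu+\alpha_1-\beta_1,\quad k=\alpha_2-\beta_1 .
\]
Subtracting $c/2$ from all exponents and using \eqref{tau}, we find
\[
[\mu|c|\nu]_k=\gamma(\theta')^{-1}s^cq^{-kc/2}(q^kt)^{c^2/4-\sigma^2+\theta_t'^2+\theta_0'^2}\,\tau[\theta'\,|\,s,\sigma+c/2,q^kt],
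\]
where $\pm\theta'_\infty-\theta'_1=\xi_0^\pm+\mu^\pm-c/2$ and $\pm\theta'_0+\theta'_t=\xi_2^\pm+\nu^\pm-c/2$. The shift $\sigma\mapsto\sigma+1$ multiplies $\tau$ by $s^{-1}$.

Omit the factor $\gamma(\theta')^{-1}(q^kt)^{\theta_t^2+\theta_0^2-\sigma^2}$, and evaluate $\tau_i$ at $q^kt$. This gives
\begin{gather*}
[10|0|00]_k=\tau_1,\qquad [01|0|00]_k=\tau_2,\qquad [11|0|00]_k=\tau_5,\\
[00|0|00]_k=\tau_6,\qquad [11|2|11]_k=st\,\tau_6,\\
[11|1|10]_k=st^{1/2}(q^kt)^{\theta_0}\tau_3,\qquad [11|1|01]_k=t^{1/2}(q^kt)^{-\theta_0}\tau_4,\\
[11|1|00]_k=st^{1/2}(q^kt)^{-\theta_t}\tau_7,\qquad [11|1|11]_k=t^{1/2}(q^kt)^{\theta_t}\tau_8,\\
[00|{-1}|00]_k=s^{-1}q^kt^{1/2}(q^kt)^{\theta_t}\tau_8 .
\end{gather*}
The product of the two factors $\gamma$ is the same for the four pairs $\tau_{2i-1}\tau_{2i}$. So the omitted factors cancel from each identity below.

Apply Theorem~\ref{bilinear} with $\alpha'=(-1,0)$, $\beta'=(0,0)$, $\alpha=\alpha'-\delta$ and $\beta=-\delta$, where $\delta$ is successively $(1,1)$, $(-1,-1)$, $(0,1)$ and $(-1,0)$. With the boundary data $(\mu,\mu',\nu,\nu')=(00,11,00,00)$, we obtain
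\begin{gather*}
\tau_1\tau_2=\tau_5\tau_6+q^{2\theta_t-2\theta_1}t\,\underline{\tau_7}\,\overline{\tau_8},\qquad
\tau_1\tau_2=\underline{\tau_5}\,\overline{\tau_6}+t\,\tau_7\tau_8,\\
\underline{\tau_1}\tau_2-\tau_1\underline{\tau_2}=(x_--x_+)q^{\theta_t}t\,\underline{\tau_7}\tau_8,\qquad
x_+\underline{\tau_1}\tau_2-x_-\tau_1\underline{\tau_2}=(x_+-x_-)\underline{\tau_5}\tau_6 .
\end{gather*}
With $(\mu,\mu',\nu,\nu')=(11,11,11,00)$, we obtain
\begin{gather*}
\tau_3\tau_4=\tau_5\tau_6+q^{2\theta_t}\underline{\tau_7}\,\overline{\tau_8},\qquad
\tau_3\tau_4=q^{-2\theta_t}\underline{\tau_5}\,\overline{\tau_6}+\tau_7\tau_8,\\
\underline{\tau_3}\tau_4-\tau_3\underline{\tau_4}=(y_+-y_-)\underline{\tau_7}\tau_8,\qquad
y_+\tau_3\underline{\tau_4}-y_-\underline{\tau_3}\tau_4=q^{-\theta_t}(y_+-y_-)\underline{\tau_5}\tau_6 .
\end{gather*}
The first four equations of the corollary are linear combinations of the top lines of these two displays. The last four follow by solving the bottom lines for $\underline{\tau_1}\tau_2$, $\tau_1\underline{\tau_2}$, $\underline{\tau_3}\tau_4$ and $\tau_3\underline{\tau_4}$.
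\end{proof}

\begin{Remark}
For $N=2$ and $m=1$, the determinant in \eqref{det} is built from the two hypergeometric factors of the connection matrix, as is the determinant of~\cite{DR}. That paper uses a polynomial gauge, and we have not compared the normalizations. We also do not treat resonant exponents, the limit $q\to1$, or Nekrasov functions with $q\ne t$.
\end{Remark}

\end{document}
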